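# Optimal fairness of multi-party quantum key agreement against colluding participants

Claude

*Autonomous unpublished manuscript*

# Abstract

A quantum key agreement (QKA) protocol should prevent colluding participants from manipulating the final key. Gu and Hwang showed that two colluders can do so in one particular three-party protocol. This article determines the best fairness attainable by any protocol. Among $N$ participants, the probability with which $N-1$ colluders can force a chosen $n$-bit key has optimal value exactly $2^{-n/N}$. The lower bound is the known multi-party form of Kitaev's inequality. We construct protocols that come arbitrarily close to it for every number of participants, every key distribution and every unequal division of influence. This answers a question of Aharon and Silman (New J Phys 12: 033027). With $h$ honest participants, we obtain the exact optimum $2^{-nh/N}$ whenever $h$ divides $N$, and the optimum $2^{-n/2}$ up to a constant factor when $N=2h+1\ge5$. We also bound attacks that aim at an arbitrary set of keys.

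# 1 Introduction

In 2004, Zhou et al. [1] introduced QKA, in which all participants should have equal influence on the shared key. This requirement is called fairness. In 2014, Shukla et al. [2] gave protocols based on Bell states, and Zhu et al. [3] later proposed a repaired three-party version. In 2015, Gu and Hwang [4] showed that two colluders can choose the key of the repaired protocol undetected. Liu et al. [5] then attacked circle-type protocols as a class, and further attacks and repairs followed [6, 7]. A 2026 survey is given in [8]. These attacks concern particular designs, so they do not tell us how fair the best protocol is.

The strongest general results come from coin flipping. Kitaev [9] proved that one of two parties can always force a given bit with probability at least $1/\sqrt2$. In 2004, Ambainis et al. [10] extended his bound to $N$ parties. For $h$ honest parties they showed that the optimal forcing probability of a bit is $1-\Theta(h/N)$, leaving the constant undetermined. In 2009, Chailloux and Kerenidis [11] attained the two-party bound by using Mochon's weak coin flipping [12], and Hänggi and Wullschleger [13] later settled all two-party, two-outcome trade-offs. In 2010, Aharon and Silman [14] attained the multi-party bound for $2m$ parties and $d^m$ outcomes. For three parties and three outcomes they reached about $0.69363$, against a lower bound of about $0.69336$. They left open whether the bound can be attained for all numbers of parties and outcomes. Their optimal protocols cover neither an odd number of parties nor a single bit shared by more than two parties.

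This article shows that the bound can always be attained, up to an arbitrarily small error. In the three-party setting of [4], the optimal forcing probability is therefore $2^{-1/3}$ for one bit and $2^{-n/3}$ for the whole key, and one protocol achieves both. The same construction sharpens the estimate of [10] to $1-(h/N)\ln2+O(h^2/N^2)$.

Section 2 reviews the model and weak coin flipping. Section 3 recalls the colluding attack that applies to every protocol. Section 4 presents the optimal protocol. Section 5 treats sets of target keys, Section 6 treats smaller coalitions, and Section 7 concludes.

# 2 Brief review of the model and of weak coin flipping

The participants $P_1,\dots,P_N$, where $N\ge2$, start with no shared state and have no trusted helper. They exchange a bounded number of finite-dimensional messages, one at a time. They use private authenticated quantum channels and a classical broadcast channel heard only by the participants. Dummy messages keep the schedule fixed, so an outsider learns nothing about the key. Such channels can be protected against outsiders by key distribution and quantum authentication [15]. We treat them as ideal and study the participants' attacks.

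Each participant outputs a key from a finite set $\mathcal K$ or aborts. If all are honest, they output the same key, with distribution $\mu$. For an *$n$-bit key*, $\mu$ is uniform on $\{0,1\}^n$.

Let $H$ be the nonempty set of honest participants. The others collude and have unlimited quantum resources. For $S\subseteq\mathcal K$, define

$$v_H(S)=\sup\Pr[\text{all members of }H\text{ output the same key, and it lies in }S],$$

where the supremum is over the colluders' strategies. An abort counts as a failed attack. We write $v_H(x)$ when $S=\{x\}$, and $v_i$ when $H=\{i\}$.

Our protocols use the following two-party tool.

**Lemma 1** (weak coin flipping [11, 12, 16], in the form given in [13, Section 4.1]). *For every $\lambda\in[0,1]$ and $\eta>0$ there is a two-party quantum protocol with these properties.*

- *Two honest parties agree on a winner, who is the first party with probability $\lambda$ and the second otherwise.*
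- *A cheating party can make the honest party declare the cheater the winner with probability at most the cheater's honest winning probability plus $\eta$.*

We run these flips one after another, with fresh honest registers each time. The guarantee then holds conditionally on the earlier history, since a cheater could prepare his conditional state by himself before the flip (see also [17]).

# 3 Problem with every QKA protocol

The next bound is due to Kitaev [9] and Ambainis et al. [10]. We recall the proof in the present model.

**Lemma 2.** *If $H_1,\dots,H_m$ partition the participants, then every protocol satisfies*

$$\prod_{j=1}^m v_{H_j}(S)\ge\mu(S)\qquad\text{for all }S\subseteq\mathcal K.$$

**Proof.** Regard each block as one party. A block receives one copy of each broadcast and measures it on arrival, so the colluders may as well measure that copy before broadcasting it. Now purify all honest operations. Each step $t=1,\dots,T$ is then a local unitary or the transfer of a register $M$.

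Fix an honest block, and let $\Pi$ be its final projector for a common key in $S$. Its states start at $\rho_0=|0\rangle\langle0|$ and satisfy

$$\rho_t=U\rho_{t-1}U^\dagger,\qquad \rho_t=\operatorname{tr}_M\rho_{t-1},\qquad\text{or}\qquad \operatorname{tr}_M\rho_t=\rho_{t-1},$$

according as it computes, sends or receives. An idle step has $U=I$. By Uhlmann's theorem, colluders who keep a purification can realize every such sequence. Hence $v_{H_j}(S)$ is the value of the semidefinite program maximizing $\operatorname{tr}\Pi\rho_T$.

The dual program is strictly feasible, as decreasing large multiples of $I$ show. So for every $\varepsilon>0$ there are operators $Z_t\ge0$ with $\langle0|Z_0|0\rangle\le v_{H_j}(S)+\varepsilon$ and $Z_T\ge\Pi$, which in the three cases satisfy

$$Z_{t-1}\ge U^\dagger Z_tU,\qquad Z_{t-1}\ge Z_t\otimes I_M,\qquad Z_{t-1}\otimes I_M\ge Z_t.$$

Take such operators $Z_{j,t}$ for every block, and let $|\psi_t\rangle$ be the honest global state. The inequalities show that $\langle\psi_t|\bigotimes_jZ_{j,t}|\psi_t\rangle$ does not increase with $t$. It starts at no more than $\prod_j(v_{H_j}(S)+\varepsilon)$ and ends at no less than $\mu(S)$. Let $\varepsilon\to0$. ∎

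As an example, consider any three-party protocol, including any repair of [3]. Some two participants can force a chosen key bit with probability at least $2^{-1/3}\approx0.794$. Unlike the attack in [4], this attack may be detected in the runs where it fails.

# 4 An optimally fair QKA protocol

The main result says that Lemma 2 is the only restriction on the guarantees that individual participants can have against individual keys.

**Theorem 1.** *Let $\mu$ be a distribution on $\mathcal K$, and let $p_{i,x}\in[0,1]$ for $1\le i\le N$ and $x\in\mathcal K$. The following are equivalent.*

*(a) For every $\varepsilon>0$ there is a protocol with key distribution $\mu$ such that $v_i(x)\le p_{i,x}+\varepsilon$ for all $i$ and $x$.*

*(b) $\prod_{i=1}^Np_{i,x}\ge\mu(x)$ for all $x$.*

*When (b) holds, a protocol with at most $N|\mathcal K|$ weak coin flips achieves*

$$v_H(x)\le\prod_{i\in H}p_{i,x}+\varepsilon\qquad\text{for all }H\text{ and }x.\tag{1}$$

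The participants maintain a public table $q=(q_{i,x})$ with entries in $[0,1]$. The *weight* of a key is $w_q(x)=\prod_iq_{i,x}$. A table is *admissible* if its weights sum to 1, and an entry is *fractional* if it lies in $(0,1)$.

The table is rounded two entries at a time, an idea taken from pivotal sampling [18] and pipage rounding [19]. Here $q_{i,x}$ will bound the probability that $x$ can still be forced on $P_i$. The two entries move in opposite directions, so their owners need protection against opposite outcomes. A weak coin flip gives exactly this protection. Nobody else's entries change, so nobody else has to trust the flip.

**Step 1** By a fixed public rule, the participants lower the entries $p_{i,x}$ to obtain a table $q$ with $w_q=\mu$. This is possible by (b).

**Step 2** If $w_q(x)=1$ for some $x$, everyone outputs $x$. Otherwise there are distinct keys $x,y$ with weights in $(0,1)$, and hence indices $i,j$ for which $q_{i,x}$ and $q_{j,y}$ are fractional. A fixed public rule selects $x,y,i,j$.

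**Step 3** Put $A=\prod_{k\ne i}q_{k,x}$ and $B=\prod_{k\ne j}q_{k,y}$, both positive. Let $q[s]$ be the table obtained by the two replacements

$$q_{i,x}\mapsto q_{i,x}+s/A,\qquad q_{j,y}\mapsto q_{j,y}-s/B.$$

Everyone computes the positive numbers

$$s_+=\min\{A-w_q(x),\,w_q(y)\},\qquad s_-=\min\{w_q(x),\,B-w_q(y)\},$$

and sets $q^+=q[s_+]$, $q^-=q[-s_-]$ and $\lambda=s_-/(s_++s_-)$.

**Step 4** If $i=j$, then $P_i$ broadcasts $+$ with probability $\lambda$ and $-$ otherwise. If $i\ne j$, then $P_i$ and $P_j$ run a weak coin flip with error $\eta=\varepsilon/(N|\mathcal K|)$, which $P_j$ honestly wins with probability $\lambda$. A win for $P_j$ means $+$, and a win for $P_i$ means $-$. Both broadcast their result. Everyone aborts if an announcement is missing or is not a sign, or if the two announcements differ.

**Step 5** Everyone replaces $q$ by $q^+$ or $q^-$, according to the sign, and returns to **Step 2**.

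**Proof of Theorem 1.** Lemma 2 with singleton blocks gives (a) ⇒ (b). Assume (b). It suffices to show that the protocol has key distribution $\mu$ and satisfies (1).

*Termination.* Passing from $q$ to $q[s]$ adds $s$ to the weight of $x$, subtracts $s$ from the weight of $y$, and changes no other weight. The entries of $q[s]$ lie in $[0,1]$ exactly when $-s_-\le s\le s_+$. At each endpoint, one of the two changed entries equals 0 or 1. Thus $q^+$ and $q^-$ are admissible and have fewer fractional entries than $q$. There are at most $N|\mathcal K|$ iterations, whatever the colluders do.

*Correctness.* Since $\lambda s_+=(1-\lambda)s_-$, we have

$$\lambda q^++(1-\lambda)q^-=q,\qquad \lambda w_{q^+}+(1-\lambda)w_{q^-}=w_q.\tag{2}$$

In an honest run, the expected weight of each key $x$ therefore stays equal to $\mu(x)$. The final weight is 1 for the output key and 0 for the others. So the output has distribution $\mu$.

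*Fairness.* Fix $H$, a target key $u$ and a colluding strategy. All honest participants hold the same table, because it is determined by the broadcasts. Define

$$\Phi(q)=\prod_{k\in H}q_{k,u},$$

and let $\Phi=0$ after an abort. Condition on the history before an iteration. We claim that the next value $\Phi'$ satisfies $\mathbb E\Phi'\le\Phi(q)+\eta$.

At most one factor of $\Phi$ changes, so (2) gives $\lambda\Phi(q^+)+(1-\lambda)\Phi(q^-)=\Phi(q)$. There are three cases.

1. Suppose $u=x$ and $i\in H$. Then $0\le\Phi(q^-)\le\Phi(q^+)\le1$. The table becomes $q^+$ only if the honest $P_i$ announces $+$. This has probability $\lambda$ if $i=j$, and at most $\lambda+\eta$ otherwise by Lemma 1. Therefore
$$\mathbb E\Phi'\le\Phi(q^-)+(\lambda+\eta)\bigl(\Phi(q^+)-\Phi(q^-)\bigr)\le\Phi(q)+\eta.$$
2. Suppose $u=y$ and $j\in H$. Then $\Phi(q^+)\le\Phi(q^-)$, and the honest $P_j$ announces $-$ with probability at most $1-\lambda+\eta$. The same calculation applies with the signs exchanged.
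3. Otherwise $\Phi(q^+)=\Phi(q^-)=\Phi(q)$, and the claim holds even if the colluders choose the sign.

This proves the claim. Initially $\Phi\le\prod_{i\in H}p_{i,u}$. If the output is $u$, then $\Phi=1$ at the end. Hence

$$\Pr[\text{output }u]\le\mathbb E\Phi_{\rm final}\le\prod_{i\in H}p_{i,u}+N|\mathcal K|\eta,$$

which is (1). ∎

Taking $\mu$ uniform and $p_{i,x}=|\mathcal K|^{-1/N}$ answers the question in [14].

As an example, let Alice, Bob and Charlie generate one bit. All six entries start at $p=2^{-1/3}$. In **Step 2**, take $x=0$, $y=1$ and the smallest possible $i,j$. The weight $w$ of the bit 0 starts at $1/2$ and moves between the following barriers.

| Owner | Upper barrier | Lower barrier |
|---|---|---|
| Alice | $p^2\approx0.630$ | $1-p^2\approx0.370$ |
| Bob | $p\approx0.794$ | $1-p\approx0.206$ |
| Charlie | $1$ | $0$ |

Each iteration moves $w$ to the nearest unused upper or lower barrier, with the probabilities that preserve its mean. The barrier reached is then used up. The two owners decide the move by a weak coin flip, in which reaching one's own barrier counts as losing. If both barriers have the same owner, that owner draws the move alone. After at most five moves, $w$ is 0 or 1.

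Suppose that Bob and Charlie want the bit 0. Alice draws the first move, and her entry for 0 becomes $1$ or $2p-1$ with equal probability. Apart from the error of the flips, they succeed with probability at most $\frac12+\frac12(2p-1)=p$.

# 5 Fairness against sets of target keys

Colluders may be content to control some bits or parities of the key. One protocol is optimal against all such goals at once.

**Corollary 1.** *For every $\varepsilon>0$ there is a protocol for an $n$-bit key, using at most $2Nn$ weak coin flips, such that*

$$v_H(S)\le2^{-k|H|/N}+\varepsilon$$

*for every $H$ and every affine subspace $S\subseteq\mathbb F_2^n$ of codimension $k$.*

**Proof.** Generate the bits in sequence by Theorem 1, with all entries $2^{-1/N}$ and error $\varepsilon'$. By Gaussian elimination, $S$ is defined by $k$ equations whose last variables are distinct. Given the earlier history, each of these $k$ bits must take one prescribed value. So $v_H(S)\le(2^{-|H|/N}+\varepsilon')^k$. Take $\varepsilon'$ small enough. ∎

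A second protocol keeps the same exponent for all target sets. It halves the set of candidate keys repeatedly, following Goldreich et al. [20]. Classical random selection with a dishonest majority is studied in [21].

**Theorem 2.** *There is an absolute constant $C$ with the following property. For all $N$, $n$ and $\varepsilon>0$, some protocol for an $n$-bit key satisfies*

$$v_H(x)\le2^{-n|H|/N}+\varepsilon,\qquad v_H(S)\le CN\bigl(\log_2(2/\delta)\bigr)^3\,\delta^{|H|/N}$$

*for every $H$, every key $x$ and every set $S$ of density $\delta=|S|/2^n>0$.*

**Proof.** For $m\ge1$, put $L_m=(2m^7)^N$ and $D_m=\frac12m^2\ln(4L_m)\le4Nm^3$. A *split* divides a set of size $2^m$ into two equal halves. Call it *bad* for a subset of size $X$ if one half contains more than $(1+m^{-2})X/2+D_m$ elements of that subset.

We first find a list of $L_m$ splits such that, for every subset, fewer than $2m^5$ are bad. Fix a subset of size $X\ge1$. By Hoeffding's inequality for sampling without replacement [22], the number of its elements in a random half differs from $X/2$ by $d$ or more with probability at most $2e^{-2d^2/X}$. A random split is therefore bad with probability at most

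$$2\exp\left(-\frac{X}{2m^4}-\frac{2D_m}{m^2}\right)=\frac{e^{-X/(2m^4)}}{2L_m}.$$

Among $L_m$ independent splits, at least $2m^5$ are bad with probability at most $2^{-2m^5}e^{-mX}$. There are at most $2^{mX}/X!$ subsets of size $X$, so the sum over all nonempty subsets is at most $(e-1)/4<1$. The required list exists, and we fix one for each $m$.

The protocol starts with all $2^n$ keys as candidates. For $m=n,\dots,1$ it orders the $2^m$ candidates lexicographically and performs two steps.

**Step 1** The participants select a uniform index into the list by Theorem 1, with entries and error both equal to $L_m^{-1/N}$. No index can be forced with probability above $m^{-7}$.

**Step 2** They generate a uniform bit by Theorem 1, with entries $2^{-1/N}$ and error $\varepsilon'\le1/(4n)$. They keep the indicated half of the selected split.

The last candidate is the key, and it is uniform in an honest run. Under attack, a given one of $2^k$ current candidates becomes the key with probability at most $(2^{-|H|/N}+\varepsilon')^k\le2\cdot2^{-k|H|/N}$. The first expression, with $k=n$ and $\varepsilon'$ small, gives the bound on $v_H(x)$.

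Let $X_m$ count the members of $S$ among the $2^m$ candidates, with $X_m=0$ after an abort. Given the history, the selected split is bad for these members with probability at most $2m^{-2}$. Thus

$$\mathbb EX_{m-1}\le\tfrac12(1+5m^{-2})\,\mathbb EX_m+D_m.$$

The product $c=\prod_{m\ge1}(1+5m^{-2})$ is finite. For $k=\lfloor\log_2(1/\delta)\rfloor$ we obtain

$$\mathbb EX_k\le c\Bigl(2^k\delta+\sum_{m>k}2^{k+1-m}D_m\Bigr)=O\bigl(N(k+1)^3\bigr).$$

Each of these $X_k$ candidates becomes the key with conditional probability at most $4\delta^{|H|/N}$. A union bound finishes the proof. ∎

If $h$ divides $N$, Lemma 2 gives, for every protocol and every $S$, a set $H$ of size $h$ with $v_H(S)\ge\delta^{h/N}$. In this case Corollary 1 is optimal, and so is the exponent in Theorem 2.

# 6 Fairness against smaller coalitions

Let $F(N,h,n)$ be the infimum, over protocols for an $n$-bit key, of $\max_{|H|=h}\max_xv_H(x)$.

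**Theorem 3.**

*(a) For all $N,h,n$,*

$$2^{-n/\lfloor N/h\rfloor}\le F(N,h,n)\le2^{-nh/N}.$$

*In particular, $F(N,h,n)=2^{-nh/N}$ if $h$ divides $N$. For all $h$, $F(N,h,1)=1-(h/N)\ln2+O(h^2/N^2)$.*

*(b) If $h>N/2$, then $F(N,h,n)=2^{-n}$.*

*(c) If $N=2h+1$ and $h\ge2$, then $2^{-n/2}\le F(N,h,n)\le2^{3-\lfloor n/2\rfloor}$.*

Part (b) is the standard honest-majority case and is included for completeness. Part (c) shows that the exponent $h/N$ can be beaten even when the colluders are a majority.

Both parts use a classical protocol based on additive secret sharing. Fix a public list $(G_1,\ell_1),\dots,(G_L,\ell_L)$, where each $G_r$ is a nonempty set of participants and each $\ell_r$ is a linear form on $\mathbb F_2^n$.

**Step 1** Each $P_i$ chooses a uniform $s_i\in\mathbb F_2^n$.

**Step 2** For $r=1,\dots,L$ in order, each $P_i$ splits $\ell_r(s_i)$ into uniformly random bits with that sum. It privately gives one of these shares to each member of $G_r$. A missing share counts as 0.

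**Step 3** Each $P_i$ broadcasts $s_i$ and all shares received. Everyone aborts unless all shares have the sums required by the announced vectors. Otherwise the key is $s_1\oplus\dots\oplus s_N$.

Call an index $r$ *fresh* if $\ell_r$ lies outside the span of

$$W_r=\{\ell_t:\ t<r,\text{ and }G_t=G_r\text{ or }G_t\cap G_r=\varnothing\}.$$

This is an ordered analogue of the decoding condition in linear index coding [23].

**Lemma 3.** *If $G_r=H$ for $d$ fresh indices $r$, then $v_H(x)\le2^{-d}$ for every $x$.*

**Proof.** For each $r$ with $G_r=H$, let $c_r$ be the sum of all shares received in stage $r$. The members of $H$ report these shares truthfully, so the output $x$ requires $c_r=\ell_r(x)$.

Let such an $r$ be fresh, and fix $i\in H$. In a stage $t\le r$ with $G_t\cap H\ne\varnothing$, the colluders miss at least one share of $P_i$. The shares they do receive are thus uniform and independent of $s_i$. In the other stages $t\le r$, their shares from $P_i$ depend on $s_i$ only through forms in $W_r$. Honest messages in **Step 2** do not depend on received messages.

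Consequently, the joint distribution of $c_r\oplus\ell_r(s_i)$ and the earlier $c_t$ with $G_t=H$ depends on $s_i$ only through the forms in $W_r$. By freshness, $\ell_r(s_i)$ is uniform given the values of those forms. So $c_r$ is uniform given these earlier $c_t$, and each fresh index contributes a factor $1/2$. ∎

**Proof of Theorem 3.** (a) Partition the participants into $\lfloor N/h\rfloor$ blocks of size at least $h$ and apply Lemma 2. Shrinking a block to size $h$ cannot decrease $v_H$, since the additional colluders can act honestly. This gives the lower bound. Corollary 1 gives the upper bound. The estimate for one bit follows from $1/\lfloor N/h\rfloor=h/N+O(h^2/N^2)$.

(b) List every $h$-set once with each of the $n$ coordinate forms. No two $h$-sets are disjoint, so every index is fresh. Apply Lemma 3 and (a).

(c) The lower bound follows from (a). For the upper bound, let $\nu(f)$ be the lowest exponent in a polynomial $f\in\mathbb F_2[z]$, with $\nu(0)=\infty$. We assign polynomials $a_H,b_H$ and an integer $\tau_H$ to every $h$-set $H$ so that $\nu(a_H+b_H)\le3$ and

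$$\nu(a_H+b_H)+\tau_H<\nu(a_G+b_H)+\tau_G\qquad\text{whenever }G\cap H=\varnothing.\tag{3}$$

For $N=5$ and $h=2$, the table gives an assignment and checks all thirty inequalities. Here $12$ denotes $\{1,2\}$.

| $H$ | $a_H$ | $b_H$ | $\tau_H$ | Left side of (3) | Disjoint $G$ | Right sides of (3) |
|---|---|---|---|---|---|---|
| 23 | $0$ | $1$ | 0 | 0 | 14, 15, 45 | 1, 6, ∞ |
| 14 | $z^3$ | $0$ | 1 | 4 | 23, 25, 35 | ∞, 5, 8 |
| 25 | $1$ | $z^3$ | 5 | 5 | 13, 14, 34 | 14, ∞, 6 |
| 34 | $z$ | $1$ | 5 | 5 | 12, 15, 25 | 6, 6, ∞ |
| 15 | $1+z$ | $0$ | 5 | 5 | 23, 24, 34 | ∞, 9, 6 |
| 12 | $0$ | $z$ | 6 | 7 | 34, 35, 45 | ∞, 8, 8 |
| 35 | $1+z$ | $z^3$ | 8 | 8 | 12, 14, 24 | 9, ∞, 9 |
| 45 | $1$ | $0$ | 8 | 8 | 12, 13, 23 | ∞, ∞, ∞ |
| 24 | $1$ | $1+z$ | 9 | 10 | 13, 15, 35 | 11, ∞, ∞ |
| 13 | $0$ | $1$ | 11 | 11 | 24, 25, 45 | ∞, ∞, ∞ |

For $h>2$ we use Stahl's map [24] from $h$-subsets of $\{1,\dots,N\}$ to $(h-1)$-subsets of $\{1,\dots,N-2\}$. If $H$ contains both $N-1$ and $N$, replace these two by the largest element outside $H$. Otherwise delete the largest element of $H$. This map preserves disjointness: if the element inserted into $H$ belongs to a disjoint set $G$, it is the largest element of $G$ and is deleted from $G$. Iterate the map down to $N=5$, and give $H$ the data of its image. Then (3) holds.

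Now let $n=2k$, and identify $\mathbb F_2^n$ with the pairs $(f,g)$ of polynomials modulo $z^k$. For $0\le j<k$, let $\ell_{H,j}(f,g)$ be the coefficient of $z^j$ in $f+a_Hg$. List all pairs $(H,\ell_{H,j})$ in nondecreasing order of $j+\tau_H$.

Fix $H$ and put $e=\nu(a_H+b_H)$. For $e\le j<k$, consider the vector $u=z^{j-e}(b_H,1)$. The value $\ell_{G,j'}(u)$ is the coefficient of $z^{j'}$ in $z^{j-e}(a_G+b_H)$. In particular, $\ell_{H,j}(u)=1$, and $\ell_{H,j'}(u)=0$ for $j'<j$. If $G\cap H=\varnothing$ and $\ell_{G,j'}(u)\ne0$, then (3) gives

$$j'+\tau_G\ge j-e+\nu(a_G+b_H)+\tau_G>j+\tau_H,$$

so $(G,\ell_{G,j'})$ comes later in the list.

Let $r$ be the index of $(H,\ell_{H,j})$. We have shown that every form in $W_r$ vanishes on $u$, while $\ell_r$ does not. Thus $r$ is fresh. Each $H$ has at least $k-3$ fresh indices, and Lemma 3 gives $v_H(x)\le2^{3-k}$. For odd $n$, append a random bit broadcast by $P_1$. ∎

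As an example, take five participants, three colluders and a 128-bit key. Part (a) places the optimum between $2^{-64}$ and $2^{-51.2}$. Part (c) lowers the upper bound to $2^{-61}$.

# 7 Conclusions

The multi-party Kitaev inequality exactly describes how well a QKA protocol can protect each participant from having a chosen key forced by all the others. For an $n$-bit key the optimal forcing probability is $2^{-n/N}$, and the same exponent can be kept against all sets of target keys at once.

Two limitations remain. First, the optimal protocols are not efficient as $\varepsilon\to0$, because weak coin flipping with bias $\eta$ takes $\exp(\Theta(\eta^{-1/2}))$ rounds [25, 26]. Second, when $h<N/2$ and $h$ does not divide $N$, we have not determined the exact value of $F(N,h,n)$. Theorem 3 gives it up to a constant factor for $N=2h+1$. The smallest case in which the exponent remains open is $N=7$, $h=2$.
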